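# Invertible complexes of Soergel bimodules and partitions with distinct columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the group of invertible complexes of Soergel bimodules for $S_n$, which contains the braid group as the monodromy of the Soergel schober. We show that a Kazhdan–Lusztig cell in which an invertible complex first differs from the identity is indexed by a partition with columns of distinct lengths. Consequently, invertible complexes are determined by their images in the quotient underlying $\mathfrak{gl}_N$ link homology as soon as $n<(N+1)(N+2)/2$. Both results extend to singular Soergel bimodules. They rest on a rigidity theorem for derived autoequivalences of self-injective algebras, which we deduce from a Heisenberg relation for Eisenbud operators.

## 1. Introduction

The Soergel schobers of Dyckerhoff and Wedrich [DW] exhibit Rouquier complexes [Rou], and the Rickard complexes of colored braids, as monodromy. One would like to know whether this monodromy accounts for all invertible objects.

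**Picard problem.** *Is every invertible object of $K^b(\mathrm{SBim}_n)$ isomorphic, up to shifts, to the Rouquier complex of a braid?*

Distinct braids have distinct Rouquier complexes [KS, Rou]. A positive answer would therefore identify the Picard group with $\mathrm{Br}_n\times\mathbb Z^2$.

Indecomposable Soergel bimodules fall into cells indexed by partitions of $n$, which we call *shapes* and order by dominance. The identity has shape $(1^n)$ and the generators $B_s$ have shape $(2,1^{n-2})$. The Khovanov–Seidel representation sees only these two shapes. The difficulty is that an invertible complex might agree with the identity on the first cells and depart from it on a later one. We exclude this for most cells, uniformly in $n$.

**Theorem A** (Theorem 4.1). *Let $n\ge3$ and let $X$ be an invertible minimal complex of Soergel bimodules for $S_n$. If $\lambda$ is minimal among the shapes of the non-identity summands of $X$, then the columns of $\lambda$ have pairwise distinct lengths.*

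The *$N$-bounded quotient* is obtained by killing all singular Soergel bimodules that pass through a color greater than $N$. The foam construction of $\mathfrak{gl}_N$ link homology factors through it [QR].

**Theorem B** (Corollary 4.4). *Let $N\ge2$ and $n<(N+1)(N+2)/2$. Two invertible objects of $K^b(\mathrm{SBim}_n)$ are isomorphic if and only if they become isomorphic in the $N$-bounded quotient. In particular, an invertible complex is a Rouquier complex if and only if it becomes one there.*

For $N\geq n$ there is nothing to prove. The theorem lowers this threshold to about $\sqrt{2n}$. For colors at most $m$, the threshold we obtain is about $\max(2m,\sqrt{2mn})$.

**Remark.** These results fall short of solving the Picard problem. What remains is described in §4.4.

### 1.1 Approach via stable categories

Each shape $\lambda$ determines a self-injective algebra $A$ on whose modules Soergel bimodules act. If $\lambda$ is minimal in $X$, then $X$ fixes each simple $A$-module up to a perfect complex. In general this does not force $X$ to be trivial, as spherical twists show. The following theorem says when it does.

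**Theorem C** (Theorem 2.7). *Let $A$ be a positively graded weakly symmetric algebra with socle in degree $d$. Suppose that $A$ has a flat deformation whose parameter has degree at most $d$ and is a sum of products of central elements of positive degree. If a graded autoequivalence of $D^b(A)$ fixes each simple module in the stable category, then it fixes each simple module in $D^b(A)$.*

Two equal columns in $\lambda$ provide such a deformation, with parameter $x_1^2+\dots+x_n^2$.

### 1.2 Earlier work

Stably trivial autoequivalences of Brauer tree algebras were studied by Rouquier and Zimmermann [RZ], and Grant [Gra] constructs such autoequivalences from periodic algebras. Theorem C is a criterion for their absence.

The operator $\chi$ below is Eisenbud's [Eis], and its injectivity is a noncommutative relative of Shamash's description of resolutions over hypersurfaces [Sha]. The homotopies we pair with it are analogous to the generators $\xi_i,u_2$ of the dg algebra of Abel and Hogancamp, which Gorsky, Hogancamp and Mellit use to construct their Lefschetz operator [GHM].

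The algebras $A$ are versions of the categorified cell modules of Mazorchuk and Stroppel [MS]. Their deformations are modelled on deformed cyclotomic quotients [Web], and Lemma 3.2 uses the kind of decomposition found in [RW]. We construct both directly. For the use of cells in studying Rouquier complexes, see [EH].

### 1.3 Conventions

We work over $\mathbb Q$. Modules are graded and finitely generated, and $q$ is the upward grading shift. Hom and Ext groups include maps of all internal degrees, while isomorphisms, differentials and autoequivalences preserve the grading.

## 2. Deformations with decomposable parameter

### 2.1 Definitions and first examples

**Definition 2.1.** Let $A=\bigoplus_{j\ge0}A_j$ be a finite-dimensional algebra with $A_0\cong\mathbb Q^r$. We place its simple modules in degree $0$. We call $A$ *weakly symmetric of degree $d>0$* if the projective cover of each simple module $S$ is the injective hull of $q^dS$.

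**Definition 2.2.** A *decomposable deformation* of $A$ of degree $e>0$ is a graded algebra $\Lambda$ with a central element $p\in\Lambda_e$ such that:

1. $\Lambda$ is free of finite rank over $\mathbb Q[p]$, and $\Lambda/p\Lambda=A$;
2. $p=\sum_i u_iv_i$ for homogeneous central elements $u_i,v_i\in\Lambda$ of positive degree.

The *stable category* of $A$ is $D^b(A)/\mathrm{Perf}(A)$. It is equivalent to the category of modules modulo projectives [Ric], and we denote its Ext groups by $\widehat{\mathrm{Ext}}$.

**Example 2.3.** Let $A=\mathbb Q[x]/(x^{m+1})$ with $m\geq1$ and $\deg x=2$. Then $d=2m$, and $\Lambda=\mathbb Q[x]$ with $p=x^{m+1}$ is a decomposable deformation of degree $e=d+2$. The autoequivalence $q^e[2]$ fixes the simple module in the stable category. So the degree bound in Theorem C cannot be dropped.

**Example 2.4.** Khovanov's arc algebra $H^k$ is weakly symmetric of degree $2k$ [Kho]. Replacing the Frobenius algebra $\mathbb Q[x]/(x^2)$ in its definition by $\mathbb Q[p][x]/(x^2-p)$ gives a deformation of degree $4$. A dot at a boundary point is central with square $p$. Theorem C thus applies for all $k\ge2$.

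### 2.2 The Eisenbud operator

Fix a weakly symmetric algebra $A$ of degree $d$ and a decomposable deformation $\Lambda$ of degree $e$.

Let $(Q,\partial)$ be a bounded above complex of projective $A$-modules. Lift its terms to projective $\Lambda$-modules, and lift $\partial$ to a map $\tilde\partial$. Then
$$\tilde\partial^2=p\tilde\chi$$
for a unique $\tilde\chi$, which commutes with $\tilde\partial$. Its reduction is a chain map $\chi\colon Q\to Q$ of cohomological degree $2$ and internal degree $-e$.

If $f\colon Q\to Q'$ is a chain map with lift $\tilde f$, write $\tilde\partial\tilde f-\tilde f\tilde\partial=pg$. Taking the anticommutator with $\tilde\partial$ and cancelling $p$ gives $\chi f-f\chi=\partial g+g\partial$. So $\chi$ is a natural transformation on $D^b(A)$. In particular, it acts on $\mathrm{Ext}^\bullet(Y,S)$ either by precomposition or by the class $\chi_S\in\mathrm{Ext}^2(S,S)$, and the two actions agree.

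**Proposition 2.5.** *Let $Y\in D^b(A)$. Suppose that $\mathrm{Ext}^{-1}(Y,Y)=0$ and that $\mathrm{Ext}^0(Y,Y)$ vanishes in positive internal degrees. Then $\chi$ acts injectively on $\mathrm{Ext}^\bullet(Y,S)$ for every simple module $S$.*

*Proof.* Let $Q$ be a minimal projective resolution of $Y$, so that $\mathrm{Ext}^\bullet(Y,S)=\mathrm{Hom}_A(Q,S)$.

Each $v_i$ acts on $Q$ as a chain map of positive internal degree. Hence there are homotopies $H_i$ with
$$\partial H_i+H_i\partial=v_i.$$
The map $\sum_iu_iH_i$ has cohomological degree $-1$, and it is closed because $\sum_iu_iv_i=0$ in $A$. It is therefore of the form
$$\sum_iu_iH_i=\partial V-V\partial$$
with $V$ of cohomological degree $-2$. Lifting these identities to $\Lambda$, we get maps $E_i$ and $W$ with
$$\tilde\partial\tilde H_i+\tilde H_i\tilde\partial=v_i+pE_i,\qquad \sum_iu_i\tilde H_i-(\tilde\partial\tilde V-\tilde V\tilde\partial)=pW.$$

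Take the anticommutator of the second identity with $\tilde\partial$. Since $\sum_iu_iv_i=p$, the result is
$$p+p\sum_iu_iE_i-p(\tilde\chi\tilde V-\tilde V\tilde\chi)=p(\tilde\partial W+W\tilde\partial).$$
We cancel $p$ and reduce to $A$:
$$\chi V-V\chi=1+\sum_iu_iE_i-(\partial W+W\partial).\tag{2.1}$$

Precomposition with $u_i$ or with $\partial$ is zero on $\mathrm{Hom}_A(Q,S)$. By (2.1), the operators $c(f)=f\chi$ and $v(f)=fV$ on this space satisfy the Heisenberg relation
$$vc-cv=1.$$
Moreover $v$ is locally nilpotent, since it lowers the Ext degree and $Q$ is bounded above.

Suppose that $c(f)=0$ with $f\ne0$. Let $k\ge1$ be minimal with $v^k(f)=0$. Then $0=cv^k(f)=-k\,v^{k-1}(f)$, a contradiction. ∎

**Lemma 2.6.** *Suppose $e\le d$, and let $S,S'$ be simple. For $i<0$, every element of $\widehat{\mathrm{Ext}}{}^{\,i}(S,S')$ is killed by a power of $\chi_{S'}$.*

*Proof.* It suffices to show that $\chi_{S'}$ vanishes on $\widehat{\mathrm{Ext}}{}^{-1}$ and $\widehat{\mathrm{Ext}}{}^{-2}$. We compute internal degrees from a minimal complete resolution of $S$.

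The first two projective terms are generated in degree $0$ and in degrees $\ge1$, respectively. The first two injective terms have socles in degree $0$ and in degrees $\le-1$. They are therefore generated in degree $-d$ and in degrees $\le-d-1$. This gives:

| $i$ | $-2$ | $-1$ | $0$ | $1$ |
|---|---|---|---|---|
| internal degrees of $\widehat{\mathrm{Ext}}{}^{\,i}(S,S')$ | $\ge d+1$ | $d$ | $0$ | $\le-1$ |

The operator $\chi_{S'}$ raises $i$ by $2$ and lowers the internal degree by $e$. Since $d+1-e>0$ and $d-e>-1$, both maps vanish. ∎

### 2.3 Rigidity

**Theorem 2.7.** *Let $A$ be weakly symmetric of degree $d$, with a decomposable deformation of degree $e\le d$. Let $\Psi$ be an exact $\mathbb Q$-linear autoequivalence of $D^b(A)$ commuting with $q$. If $\Psi S\cong S$ in the stable category for every simple $S$, then $\Psi S\cong S$ in $D^b(A)$ for every simple $S$.*

*Proof.* The object $Y=\Psi S$ has the same self-extensions as $S$, so Proposition 2.5 applies to it.

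Let $S'$ be simple and let $f\in\mathrm{Ext}^i(Y,S')$ with $i<0$. Its image in
$$\widehat{\mathrm{Ext}}{}^{\,i}(Y,S')\cong\widehat{\mathrm{Ext}}{}^{\,i}(S,S')$$
is killed by a power of $\chi_{S'}$, by Lemma 2.6. The map $\mathrm{Ext}^j(Y,S')\to\widehat{\mathrm{Ext}}{}^{\,j}(Y,S')$ is bijective for $j\gg0$. Hence $f$ itself is killed by a power of $\chi$, and Proposition 2.5 gives $f=0$.

Thus the minimal resolution of $Y$ has no terms in positive degrees. Since this holds for every $S$, we have $\Psi(D^{\le0})\subseteq D^{\le0}$.

Perfect complexes are exactly the objects whose total Ext into each object is finite-dimensional. So $\Psi$ descends to an autoequivalence of the stable category, and $\Psi^{-1}$ also satisfies the hypothesis. It follows that $\Psi(D^{\le0})=D^{\le0}$, so $\Psi$ preserves the standard t-structure.

Hence $\Psi S$ is a shift in internal degree of a simple module. Both $\Psi S$ and $S$ are indecomposable and not projective, and they are stably isomorphic. They are therefore isomorphic. ∎

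## 3. Cell algebras from singular Soergel bimodules

### 3.1 Shapes

Let $R=\mathbb Q[x_1,\dots,x_n]$ with $\deg x_i=2$. For a composition $\mu$ of $n$, let $R_\mu=R^{S_\mu}$ and $\ell(\mu)=\sum_i\binom{\mu_i}2$. Write $\mu^+$ for the partition obtained by sorting $\mu$, and $\lambda'$ for the transpose of a partition $\lambda$.

Let $\mathcal S(\mu,\nu)$ be the category of singular Soergel $(R_\mu,R_\nu)$-bimodules. Its objects are summands of sums of shifts of composites of induction and restriction bimodules. It is Krull–Schmidt. We write composition by juxtaposition, and $\mathbf 1_\mu$ for the identity. We use four standard facts.

**(S1) Adjoints.** Each $F\in\mathcal S(\mu,\nu)$ has left and right adjoints in $\mathcal S(\nu,\mu)$, and
$$F^R\cong q^{2(\ell(\nu)-\ell(\mu))}F^L.$$
Indeed, $R_\mu$ and $R_\nu$ are Frobenius extensions of $R_{(n)}$, so both adjoints are shifts of $\mathrm{Hom}_{R_{(n)}}(F,R_{(n)})$.

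**(S2) Positivity.** Up to shift, the indecomposables $F\in\mathcal S(\mu,\nu)$ correspond to double cosets in $S_\mu\backslash S_n/S_\nu$. The bimodule $R\otimes_{R_\mu}F\otimes_{R_\nu}R$ is a shift of $B_w$, where $w$ is the longest element of the coset [Wil]. We call $F$ *normalized* if no shift occurs.

This induction functor is faithful. By Soergel's Hom formula and character theorem [Soe, EW], there are therefore no maps of negative degree between normalized indecomposables. The degree-zero maps are the scalar multiples of identities.

**(S3) Cells.** The *shape* of $F$ is the transpose of the Robinson–Schensted shape of $w$. In particular, $\mathbf 1_\mu$ has shape $\mu^+$. For a partition $\lambda$, an indecomposable is a summand of a sum of 1-morphisms passing through the object $\lambda$ if and only if its shape is $\trianglerighteq\lambda$.

This restates the identification of the two-sided cell order with dominance [Gec]. It implies that shapes weakly increase under composition and are preserved by taking adjoints.

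**(S4) Counting.** Up to shift, $\mathcal S(\mu,\nu)$ has $K_{\lambda\mu}K_{\lambda\nu}$ indecomposables of shape $\lambda$, where $K$ denotes Kostka numbers [Knu]. In particular, every indecomposable of $\mathcal S(\mu,\mu)$ other than a shift of $\mathbf 1_\mu$ has shape $\triangleright\mu^+$.

For the rest of this section, fix a composition $\mu$ and a partition $\lambda\triangleright\mu^+$. Let $\mathcal J$ consist of the bimodule maps that factor through sums of indecomposables of shapes $\not\trianglelefteq\lambda$. By (S3), $\mathcal J$ is an ideal for horizontal as well as vertical composition. By (S4):

$$\text{modulo }\mathcal J,\text{ every object of }\mathcal S(\lambda,\lambda)\text{ is a sum of shifts of }\mathbf 1_\lambda.\tag{3.1}$$

Let $P_1,\dots,P_r$ be the normalized indecomposables of shape $\lambda$ in $\mathcal S(\mu,\lambda)$. Here $r=K_{\lambda\mu}\ge1$. All other indecomposables in this category, up to shift, vanish modulo $\mathcal J$.

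**Lemma 3.1.** *Modulo $\mathcal J$, each indecomposable of shape $\lambda$ in $\mathcal S(\mu,\mu)$ is isomorphic to a shift of some $P_iP_j^R$. A degree-zero map $P_iP_j^R\to P_{i'}P_{j'}^R$ is zero or invertible modulo $\mathcal J$.*

*Proof.* Let $F,F'\in\mathcal S(\mu,\lambda)$ and $G,G'\in\mathcal S(\lambda,\mu)$. By adjunction, a map $FG\to F'G'$ corresponds to a map $F'^LF\to G'G^L$ in $\mathcal S(\lambda,\lambda)$.

By (3.1), the latter is congruent to a sum of maps factoring through shifts of $\mathbf 1_\lambda$. So the former is congruent to a sum of horizontal composites of maps $F\to F'$ and $G\to G'$.

Together with (S2), this shows that a degree-zero map $P_iP_j^R\to P_{i'}P_{j'}^R$ is congruent to a scalar if $(i,j)=(i',j')$, and to zero otherwise. Hence each $P_iP_j^R$ is indecomposable or zero modulo $\mathcal J$.

By (S3), an indecomposable of shape $\lambda$ is, modulo $\mathcal J$, a summand of a sum of shifts of these objects. The first claim now follows from the Krull–Schmidt property. ∎

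### 3.2 Endomorphisms of the identity

Let $J\subset R_\lambda=\mathrm{End}(\mathbf 1_\lambda)$ be the ideal of maps in $\mathcal J$. An element of $R_\lambda$ is a symmetric function of alphabets of sizes $\lambda_1,\lambda_2,\dots$. For $z=(z_1,\dots,z_{\lambda_1})$, let $\xi(z)$ be the point at which the $i$th alphabet equals $\{z_1,\dots,z_{\lambda_i}\}$.

**Lemma 3.2.** *Every $f\in J$ satisfies $f(\xi(z))=0$, identically in $z$.*

*Proof.* By (S3), we may assume that $f$ factors through a composite $G$ of induction and restriction bimodules that passes through a partition $\nu\not\trianglelefteq\lambda$. We may also assume that the $z_j$ are distinct rational numbers, since such points are dense.

Complete all rings and bimodules over $R_{(n)}$ at the multiset in which $z_j$ has multiplicity $\lambda'_j$. For a composition $\kappa$, the completion of $R_\kappa$ is a product of local rings. Its factors are indexed by the matrices $M$ of non-negative integers with row sums $\kappa_i$ and column sums $\lambda'_j$. The factor of $M$ is the completion of $\bigotimes_jR_{M_j}$, where $M_j$ is the $j$th column and its variables are centered at $z_j$.

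Induction and restriction bimodules decompose accordingly into external products, with one factor for each column. The point $\xi(z)$ corresponds to the matrix with entries $1$ on the Young diagram of $\lambda$ and $0$ elsewhere.

Cut down the completion of $G$ to this factor on both sides. The result is a direct sum of completions of external products
$$G_1\boxtimes\dots\boxtimes G_{\lambda_1},$$
where $G_j$ is a Soergel bimodule for $S_{\lambda'_j}$. Each summand passes through a matrix with row sums $\nu_i$ and column sums $\lambda'_j$.

If all entries of this matrix were at most $1$, we would have
$$\nu_1+\dots+\nu_k\le\sum_j\min(k,\lambda'_j)=\lambda_1+\dots+\lambda_k$$
for all $k$, contrary to $\nu\not\trianglelefteq\lambda$. So some $G_j$ passes through a composition with a part greater than $1$.

By (S3), no shift of the identity is a summand of this $G_j$. Every composite $\mathbf 1\to G_j\to\mathbf 1$ therefore has zero constant term. Hom spaces commute with external products and with completion, so $f$ vanishes at $\xi(z)$. ∎

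### 3.3 The deformed cell algebra

Let $m$ be the largest part of $\mu$, and put $k=m+1$. From now on in this section, assume that $\lambda$ has at least $k$ columns of the same length $h$.

**Construction 3.3.** Let $p$ have degree $2k$. Define $\theta\colon R_\lambda\to\mathbb Q[p]$ by specializing the polynomial $\prod(T-x)$ of the $i$th alphabet to
$$T^{\lambda_i-k}\Bigl(T^k-\frac p{hk}\Bigr)\quad\text{for }i\le h,\qquad T^{\lambda_i}\quad\text{for }i>h.$$

This is evaluation at $\xi(z)$, where $z$ takes the roots of $T^k-p/hk$ on $k$ columns of length $h$ and is zero elsewhere. By Lemma 3.2, $\theta(J)=0$. Also
$$\theta(x_1^k+\dots+x_n^k)=p.\tag{3.2}$$

For any composition $\kappa$, reduce the Hom spaces of $\mathcal S(\kappa,\lambda)$ modulo $\mathcal J$. Then base change along $\theta$, using the right action of $R_\lambda$.

For $\kappa=\mu$, the resulting category is that of projective modules over an algebra $\Lambda$, namely the opposite endomorphism algebra of $\bigoplus_iP_i$. We set $A=\Lambda/p\Lambda$.

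For $\kappa=\lambda$, setting $p=0$ gives the category of graded vector spaces, by (3.1). Left composition with singular Soergel bimodules induces functors between all these categories, compatibly with adjunctions.

**Proposition 3.4.** *The algebra $A$ is weakly symmetric of degree $d=2(\ell(\lambda)-\ell(\mu))$, and $\Lambda$ is a decomposable deformation of degree $2k$.*

*Proof.* Adjunction gives
$$\mathrm{Hom}(P_i,P_j)/\mathcal J\cong\mathrm{Hom}(\mathbf 1_\lambda,P_i^RP_j)/\mathcal J.$$
By (3.1), this is free of finite rank over $R_\lambda/J$. Thus $\Lambda$ is free of finite rank over $\mathbb Q[p]$.

The identity of $P_i$ does not lie in $\mathcal J$. Hence (S2) shows that $A$ is non-negatively graded with $A_0=\mathbb Q^r$.

The functor $P_i^R$ from projective $A$-modules to vector spaces is $\mathrm{Hom}_A(P_i,-)$. For a projective module $Q$, fact (S1) gives
$$\mathrm{Hom}_A(Q,P_i)\cong(P_i^LQ)^*\cong q^d\,\mathrm{Hom}_A(P_i,Q)^*,$$
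naturally in $Q$. Both sides send cokernels to kernels, so the isomorphism extends to all modules. It says that $P_i$ is the injective hull of $q^dS_i$, where $S_i$ is the simple top of $P_i$. Here $d>0$ because $\lambda\triangleright\mu^+$.

Left multiplication maps $R_\mu$ into the center of $\Lambda$. Symmetric polynomials act equally on the two sides of any singular Soergel bimodule. By (3.2), the power sum $x_1^k+\dots+x_n^k\in R_\mu$ therefore maps to $p$.

The ring $R_\mu$ is generated in degrees at most $2m<2k$. So this power sum is a sum of products of homogeneous elements of positive degree. ∎

Each $B\in\mathcal S(\mu,\mu)$ acts on projective $A$-modules, and we extend it to a right exact functor on all modules. The extension has a left adjoint by (S1), so it is exact. We obtain an action of $K^b(\mathcal S(\mu,\mu))$ on $D^b(A)$. Indecomposables of shape $\not\trianglelefteq\lambda$ act by zero, and
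$$P_iP_j^R(S_l)\cong\begin{cases}P_i&\text{if }j=l,\\0&\text{otherwise.}\end{cases}\tag{3.3}$$

## 4. Invertible complexes

### 4.1 Statement

A complex is *minimal* if no component of its differential between indecomposable summands is invertible. Every bounded complex is homotopy equivalent to a minimal one, unique up to isomorphism [EW, §6.1].

**Theorem 4.1.** *Let $\mu$ be a composition of $n$ with largest part $m$, and let $X\in K^b(\mathcal S(\mu,\mu))$ be an invertible minimal complex. Let $\lambda$ be minimal among the shapes of those summands of $X$ that are not shifts of $\mathbf 1_\mu$. If $\ell(\lambda)-\ell(\mu)>m$, then no $m+1$ columns of $\lambda$ have the same length.*

Theorem A is the case $\mu=(1^n)$. Indeed, the only shape other than $(1^n)$ with $\ell(\lambda)\le1$ is $(2,1^{n-2})$, and its columns have distinct lengths when $n\ge3$.

**Example 4.2.** For $n=4$ and $\lambda=(2,2)$, Construction 3.3 sends both alphabets to the roots of $T^2-p/4$. Here $d=e=4$, the boundary case of Theorem 2.7. The shapes $(3,1)$ and $(4)$ also have repeated columns. So every invertible minimal complex for $S_4$, other than a shift of the identity, has a summand of shape $(2,1,1)$.

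**Example 4.3.** For $\mu=(m,1)$ and $\lambda=(m+1)$, we have $\ell(\lambda)-\ell(\mu)=m$, and the cell algebra is that of Example 2.3. The Rickard complex of the full twist has $\lambda$ as its only non-identity shape. The inequality in Theorem 4.1 is therefore needed.

### 4.2 Proof of Theorem 4.1

*Step 1: the identity occurs once.* By (S3) and (S4), the non-identity indecomposables of $\mathcal S(\mu,\mu)$ span a monoidal ideal. Killing this ideal and all endomorphisms of $\mathbf 1_\mu$ of positive degree gives a monoidal functor to graded vector spaces.

This functor sends $X$ to an invertible complex with zero differential, which must be one-dimensional. After shifting $X$, we may thus assume that it contains exactly one copy of $\mathbf 1_\mu$, in bidegree $(0,0)$.

*Step 2: the action is stably trivial.* Suppose that $\ell(\lambda)-\ell(\mu)>m$ and that $\lambda$ has $m+1$ columns of the same length. By Proposition 3.4, the algebra $A$ is weakly symmetric of degree $d\ge2(m+1)$ and has a decomposable deformation of degree $2(m+1)$.

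The complex $X$ acts on $D^b(A)$ by an autoequivalence. By minimality of $\lambda$, the only summands of $X$ that can act nontrivially are $\mathbf 1_\mu$ and those of shape $\lambda$.

Let $S$ be simple. By Lemma 3.1 and (3.3), the bounded complex $X(S)$ consists of one copy of $S$ in degree $0$ together with projective modules. So $X(S)\cong S$ in the stable category. Theorem 2.7 gives
$$X(S)\cong S\quad\text{in }D^b(A).\tag{4.1}$$

*Step 3: no projective terms occur.* We first show that no component of the differential between indecomposable projective summands of $X(S)$ is invertible.

Such a component is induced by a component $q^cP_iP_j^R\to q^{c'}P_{i'}P_{j'}^R$ of the differential of $X$ modulo $\mathcal J$. If $c\ne c'$, the induced map goes between non-isomorphic projectives. If $c=c'$, the original component is zero or invertible modulo $\mathcal J$, by Lemma 3.1. It cannot be invertible, because $X$ is minimal and a map between indecomposables of shape $\lambda$ that is invertible modulo $\mathcal J$ is invertible.

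Suppose that the highest nonzero term of $X(S)$ lies in positive degree. It is then projective. The incoming differential maps projective summands into its radical. It maps $S$ into its socle, which also lies in the radical since $d>0$. So this differential is not surjective, contradicting (4.1).

Suppose next that the lowest nonzero term lies in negative degree. Its indecomposable summands are projective and injective, with simple socles. No component of the outgoing differential is injective on such a summand, so the differential kills the socle. This again contradicts (4.1).

Thus $X(S)$ is concentrated in degree $0$, where it is the sum of $S$ and a projective module. By (4.1), this projective module is zero.

On the other hand, $X$ has a summand of shape $\lambda$. By Lemma 3.1 and (3.3), that summand contributes a nonzero projective term to $X(S)$ for some simple $S$. This contradiction proves the theorem. ∎

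### 4.3 The $N$-bounded quotient

By (S3), the $N$-bounded quotient of $\mathcal S(\mu,\mu)$ is its quotient by the indecomposables whose shape has more than $N$ columns. We denote it by $\mathcal S^{\le N}(\mu,\mu)$, and write $\mathrm{Pic}$ for the group of isomorphism classes of invertible objects.

**Corollary 4.4.** *Let $\mu$ be a composition of $n$ with largest part $m$. If $N\ge2m$ and $2mn<(N+1)(N+2)$, then*
$$\mathrm{Pic}\,K^b(\mathcal S(\mu,\mu))\longrightarrow\mathrm{Pic}\,K^b(\mathcal S^{\le N}(\mu,\mu))$$
*is injective.*

*Proof.* Let $X$ be a minimal complex in the kernel. Its image is again minimal. So $X$ consists of $\mathbf 1_\mu$ together with summands whose shapes have more than $N$ columns. Suppose there are such summands, and let $\lambda$ be minimal among their shapes.

Let $D_c$ be the number of boxes of $\lambda$ to the right of column $c$, minus the corresponding number for $\mu^+$. Dominance gives $D_c\ge0$, and
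$$\ell(\lambda)-\ell(\mu)=\sum_{c\ge1}D_c\ \ge\ D_m\ \ge\ N+1-m\ >\ m.$$

By Theorem 4.1, each column length occurs in $\lambda$ at most $m$ times. The $j$th shortest column therefore has length at least $j/m$, and
$$n\ \ge\ \sum_{j=1}^{N+1}\frac jm=\frac{(N+1)(N+2)}{2m}.$$
This contradicts the hypothesis. ∎

For $m=1$ this is Theorem B. For example, $N=2$ suffices for $n\le5$, $N=3$ for $n\le9$, and $N=4$ for $n\le14$.

The corollary also applies to two invertible complexes between different compositions, by composing one with the inverse of the other. In the stated range, such a complex is thus the Rickard complex of a given colored braid if and only if it becomes so in the $N$-bounded quotient.

### 4.4 What remains

The shape $(2,1^{n-2})$ does occur as a minimal shape, for instance in the Rouquier complex of a crossing. Two further steps would solve the Picard problem:

1. identify the invertible complexes modulo all later shapes with braids, up to shifts;
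2. exclude the other partitions with distinct columns as minimal shapes.

The first case of the second step is $\lambda=(2,2,1)$ for $n=5$. Our argument does not reach it, because Construction 3.3 requires equal columns.

**Remark 4.5.** There is a heuristic reason for this boundary, which is not used above. In the picture of [GNR], cells correspond to monomial ideals in the Hilbert scheme of points in the plane. Partitions with distinct columns correspond to the ideals fixed by a Borel subgroup of $\mathrm{GL}_2$. Theorem A is what one would expect if the locus where an invertible complex is nontrivial were closed and stable under $\mathrm{GL}_2$.
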